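\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\An}{\mathfrak A}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Fix}{Fix}

\title{Sharp hitting time mixing for random cycles of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random $k$-cycle walk on $\Sn_n$, stopped at the first time when every card has been touched. We prove that the stopped walk is mixed for every $2\le k\le n-1$, as conjectured by Shang, Shen, Zeng and Zhang, and we find its total variation distance from equilibrium up to a factor $1+o(1)$. The distance is asymptotic to $\log n/(en)$ when $3\le k=o(n)$, and its maximum over $k$ is asymptotic to $\sqrt2e^{-3/2}n^{-1/2}$. We also determine exactly which conjugacy classes exhibit hitting time mixing.
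\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns the random $k$-cycle walk on $\Sn_n$ at the first time $\tau$ when every card has been touched. We show that the walk is close to equilibrium at that time for every $2\le k\le n-1$, and we compute the distance to first order. We then decide for which conjugacy classes the same phenomenon occurs.

At deterministic times, the study of these walks began with the cutoff theorem of Diaconis--Shahshahani \cite{DS} for transpositions. Longer cycles were treated by Lulov--Pak \cite{LP} and Hough \cite{H}, and more general classes by Berestycki--\c{S}eng\"ul \cite{BS} and Olesker-Taylor--Teyssier--Th\'evenin \cite{OTT}. Cutoff profiles were found by Teyssier \cite{T20,T26}. The hitting time question is due to Berestycki. Jain--Sawhney \cite{JS} answered it for the lazy transposition walk, with error $\exp(-(\log n)^{1/2+o(1)})$, and Jain--Nestoridi \cite{JN} obtained the same bound for star transpositions. The work closest to ours is that of Shang--Shen--Zeng--Zhang \cite{SSZZ}. They proved hitting time mixing for $k$-cycles with error $\exp(-(\log\log n)^{1/2+o(1)})$ when $k=o(n/(\log n)^4)$, and with error $o(1)$ when $1\le n-k=o(n^{1/2})$. They conjectured it for all $2\le k\le n-1$, and they asked about other class measures.

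We define the walk for a general class. Let $\mathcal C\ne\{\mathrm{id}\}$ be a conjugacy class of $\Sn_n$ with $f\ge1$ fixed points and $c_\ell$ cycles of length $\ell$, and let $k=n-f$. Let $\sigma_1,\sigma_2,\dots$ be independent and uniform in $\mathcal C$, and let $X_t=\sigma_t\cdots\sigma_1$. A step \emph{touches} the cards that it does not fix. Let $N_t$ be the number of cards untouched at time $t$, and put
\[
\tau=\min\{t:N_t=0\},\qquad q=f/n,\qquad \gamma_t=\E N_t=nq^t .
\]
Let $U_t$ be the uniform measure on the coset of $\An_n$ containing $X_t$. The equilibrium measure is
\[
\Pi=\sum_{t\ge1}\Pb(\tau=t)\,U_t .
\]
For $k$-cycles, $\Pi$ is $U_{\An_n}$ when $k$ is odd, and it is the parity mixture of \cite[Conjecture 1.5]{SSZZ} when $k$ is even. The distance to $\Pi$ is governed by the quantity
\[
\Lambda=\Lambda_{n,k}=\frac{k^2}{n^2}\sum_{t\ge2}t\,\gamma_{t-1}e^{-\gamma_t}.
\]

\begin{thm}\label{thm:main}
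Let $\mathcal C$ be the class of $k$-cycles. Uniformly in $3\le k\le n-1$,
\[
\dtv(X_\tau,\Pi)=(1+o(1))\,\frac{\Lambda_{n,k}-1}{en}.
\]
For $k=2$ we have $\dtv(X_\tau,\Pi)=(c_*+o(1))\log n/n$. Here $c_*=\frac12\E|Y_1-2Y_2|\approx0.638$, where $Y_1,Y_2$ are independent Poisson variables with means $1$ and $1/2$.
\end{thm}

Part (1) of the following corollary proves \cite[Conjecture 1.5]{SSZZ} with the optimal rate. Parts (2)--(4) give the true size of the distance in both ranges considered there.

\begin{cor}\label{cor:main}
Let $\mathcal C$ be the class of $k$-cycles.
\begin{enumerate}
\item We have $\max_{2\le k\le n-1}\dtv(X_\tau,\Pi)=(\sqrt2e^{-3/2}+o(1))\,n^{-1/2}$.
\item If $3\le k=o(n)$, then $\dtv(X_\tau,\Pi)\sim\log n/(en)$.
\item If $f=n-k=O(\sqrt n)$, then $\dtv(X_\tau,\Pi)\sim(2f-1)e^{-f^2/n}/(en)$.
\item If $k$ is even, then $\dtv(\Pi,U_{\Sn_n})\le2^{1-n/(2k)}$. Hence $\dtv(X_\tau,U_{\Sn_n})\to0$ for even $k=o(n)$, and $\Pi$ may be replaced by $U_{\Sn_n}$ in Theorem \ref{thm:main} for even $k\le n/(4\log n)$.
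\end{enumerate}
\end{cor}

Our second theorem covers every class with a fixed point. If there is no fixed point, then $\tau=1$ and $X_\tau$ lies in a single class, so it is not mixed.

\begin{thm}\label{thm:classes}
For any sequence of classes $\mathcal C\neq\{\mathrm{id}\}$ with $f\ge1$,
\[
\dtv(X_\tau,\Pi)\to0\qquad\text{if and only if}\qquad \frac{c_2}{n}\,e^{-f^2/n}\to0 .
\]
Moreover, $\dtv(X_\tau,\Pi)\le n^{-1/30}+2e^{-f^2/n}$ for all large $n$ and all such classes.
\end{thm}

When $f=o(\sqrt n)$, we have $\tau=2$ with high probability, and the theorem says that two steps mix exactly when $c_2=o(n)$. This agrees with a conjecture of Teyssier--Th\'evenin \cite{TT}, who proved the case $f=0$.

We now describe the proof. The arguments of \cite{JS,SSZZ} approximate the walk shortly before the cutoff time and then run a marking scheme. We use no marking scheme. We keep one idea from \cite{JS}: inclusion-exclusion over untouched sets expresses the law of $X_t$ on $\{\tau\le t\}$ through walks on smaller decks. Its Fourier coefficients are therefore alternating sums, and we estimate them in two ways.

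For partitions far from a single row or column, we prove a character bound valid for all classes (Proposition \ref{prop:high}). It rests on a count of rim hook tableaux in the spirit of Larsen--Shalev \cite{LS}. We apply the count to a product of many steps; a passage from large to small support also occurs in \cite{OTT}.

For the other partitions, we rewrite the alternating sum as the expectation of a finite difference of order $N_t$. We bound this difference by a weighted norm on a variant of the Ivanov--Kerov algebra of partial permutations \cite{IK}. For $k$-cycles with $k\geq3$, the leading term is a small deficit of fixed points. Heuristically, the deficit arises because a position touched exactly once cannot be fixed.

\subsection{Future directions}

Theorem \ref{thm:classes} gives no sharp rate, and it would be interesting to extend Theorem \ref{thm:main} to all classes. We also do not treat measures spread over several classes. In particular, our result for $k=2$ concerns the non-lazy walk, and we expect a different constant for the lazy walk of \cite{JS}.

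\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$. The number of fixed points of $\sigma$ is $\Fix(\sigma)$, and $P$ is the uniform measure on $\mathcal C$. For a signed measure, $\|\cdot\|_1$ is the $\ell^1$ norm, and error terms in identities between measures refer to this norm. Throughout, $n$ is large, and estimates are uniform in all parameters in their stated ranges. We fix
\[
L=\log^2n,\qquad J=\lceil\log^5n\rceil,\qquad R=\lceil\log^{60}n\rceil,\qquad t_1=\lceil5(n/k)\log n\rceil,
\]
so that $\gamma_{t_1}\le n^{-4}$. A given set of $j$ cards is left untouched by one step with probability $q_j=(f)_j/(n)_j=(n-j)_k/(n)_k\le q^j$. Hence
\begin{equation}\label{eq:mom}
\E\binom{N_t}{j}=\binom njq_j^t\le\frac{\gamma_t^j}{j!}.
\end{equation}

\subsection{Outline of the paper}

Section \ref{sec:fixed} studies the walk at a fixed time, for an arbitrary class. Section \ref{sec:hit} sums over time and proves Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:classes} proves Theorem \ref{thm:classes}.

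\section{The distribution at a fixed time}\label{sec:fixed}

\subsection{Fourier expansion and related notation}

Let $\chi_\lambda$ and $d_\lambda$ be the irreducible character and the dimension indexed by $\lambda$, and let $d_{\lambda/\mu}$ count standard skew tableaux. The \emph{level} of $\lambda\vdash n$ is $n-\max(\lambda_1,\lambda_1')$. We use the standard bound $e^{3\sqrt r}$ for the number of partitions of $r$. Write $\nu[n]=(n-|\nu|,\nu)$. For $\mu\vdash n-j$ with $j\le f$, put $s_\mu=\chi_\mu(\sigma)/d_\mu$, where $\sigma$ is an element of $\mathcal C$ with $j$ fixed points deleted.

We study the signed measure
\[
\Delta_t=\Pb(X_t\in\cdot\,,\ \tau\le t)-\Pb(\tau\le t)\,U_t .
\]
For real numbers $F(\nu)$ indexed by $1\le|\nu|\le R$, let $[F]_t=\sum_\nu F(\nu)\chi_{\nu[n]}U_t$. By Cauchy--Schwarz and the orthogonality of characters,
\begin{equation}\label{eq:CS}
\|[F]_t\|_1\le\sqrt2\,\|F\|_2,\qquad\text{where }\|F\|_2^2=\sum_\nu F(\nu)^2 .
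\end{equation}
The coefficients that we need are
\begin{equation}\label{eq:F}
F_t(\nu)=\sum_{j\le\min(J,f)}(-1)^j\binom njq_j^t\sum_{\mu\vdash n-j}d_{\nu[n]/\mu}\,d_\mu s_\mu^t .
\end{equation}

\begin{thm}\label{thm:fixed}
Suppose that $\gamma_t\le L$.
\begin{enumerate}
\item For fixed $\nu$, we have $F_t(\nu)=\E[\chi_{\nu[n]}(X_t);\tau\le t]+n^{-\omega(1)}$.
\item If $t\ge3$, or if $t=2$ and $c_2\le e^{-51}n$, then $\|\Delta_t-[F_t]_t\|_1=n^{-\omega(1)}$.
\end{enumerate}
\end{thm}

\subsection{Character estimates at high level}

In Lemmas \ref{lem:count}--\ref{lem:exp} and Proposition \ref{prop:high} we allow $f=0$. Let $\lambda\vdash n$ have $D$ diagonal boxes, and put $a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$ for $i\le D$. Let $x_1,\dots,x_{2D}$ be the numbers $a_i+\frac12$ and $b_i+\frac12$. They sum to $n$. Set
\[
H=H(\lambda)=\sum_ix_i\log(n/x_i).
\]
If $\lambda$ has level $r\ge1$, the largest $x_i$ is $n-r-\frac12$, and $D(D-1)\le r$. Therefore
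\begin{equation}\label{eq:Hr}
H\ge r,\qquad D\le2\sqrt r .
\end{equation}

\begin{lemma}\label{lem:count}
Let $0<w\le1$ and $Z_\ell=\sum_i(x_i/n)^{w\ell}$. If $\sigma\in\Sn_n$ has $c_\ell$ cycles of length $\ell$, then
\[
|\chi_\lambda(\sigma)|\le n^{4D}e^{wH}\prod_{\ell<1/w}Z_\ell^{c_\ell}.
\]
\end{lemma}

\begin{proof}
Order the cycles of $\sigma$. By the Murnaghan--Nakayama rule, $|\chi_\lambda(\sigma)|$ is at most the number of ways to dismantle $\lambda$ by removing rim hooks with these lengths. Removing a rim hook of length $\ell$ either lowers one of the coordinates $x_i$ by $\ell$, or deletes two coordinates whose sum is $\ell$. Let the coordinates keep their labels throughout.

For each label $i$, fix the step at which it is deleted and its value $y_i$ at that step. There are at most $n^{4D}$ choices. It remains to assign a label to every other step, so that the lengths assigned to $i$ sum to $x_i-y_i$. Put $z_i=(x_i/n)^w\le1$. Each assignment contributes $\prod_iz_i^{x_i-y_i}\ge e^{-wH}$ to the expansion of the product of the $Z_\ell$ over these steps. Finally, $Z_\ell\ge1$ when $w\ell<1$, and $Z_\ell\le1$ otherwise.
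\end{proof}

The next lemma is a weak form of the virtual degree bound of Teyssier--Th\'evenin \cite{TT}, which sharpens \cite[Theorem 2.2]{LS}. We include a short proof.

\begin{lemma}\label{lem:dim}
For $n\geq2$ we have $\log d_\lambda\ge H-8H/\log n-O(D\log n)$.
\end{lemma}

\begin{proof}
We use Frobenius's formula
\[
d_\lambda=\frac{n!}{\prod_ia_i!\,b_i!}\cdot\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j+1)} .
\]
By Stirling's formula, the first factor is at least $e^{H-O(D)}$. Put $h_i=a_i+b_i+1$ and $m_i=D-i$. Since $a_i+b_j+1\le h_{\min(i,j)}$, the second factor is at least
\[
\prod_i\frac{(m_i!)^2}{h_i^{2m_i+1}}\ge n^{-D}e^{-\sum_iE_i},\qquad E_i=2m_i\log(eh_i/m_i),
\]
with $E_D=0$. We have $E_1=O(D\log n)$. For $i\ge2$ and large $n$, we claim that $E_i\le8h_i\log(n/h_i)/\log n$. If $h_i\le n^{3/4}$, this follows from $E_i\le2h_i$. If $h_i>n^{3/4}$, it follows from $E_i\le2\sqrt n\log(en)$ and $h_i\le n/2$. Since $\sum_ih_i\log(n/h_i)\le H$, the lemma follows. Bounded $n$ are absorbed in the error term.
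\end{proof}

\begin{lemma}\label{lem:exp}
For all $m\ge0$ and $\xi\ge0$, we have $\E(1+\xi)^{\Fix(X_m)}\le\exp\bigl(\xi\gamma_m+e^4(1+\xi)^3\bigr)$.
\end{lemma}

\begin{proof}
Fix a permutation $X$ with $g$ fixed points, and let $\sigma\sim P$. View permutations as directed graphs. A fixed point of $\sigma X$ is either a common fixed point of $\sigma$ and $X$, or the end of a non-loop arc common to $\sigma$ and $X^{-1}$. Let $I$ and $I'$ count these two kinds. Each common arc meets at most two others, so the common arcs contain a matching of size at least $I'/3$. With $\eta=(1+\xi)^3-1$, this gives
\[
(1+\xi)^{I'}\le\sum_M\eta^{|M|}\mathbf 1\{M\subseteq\sigma\},
\]
where $M$ runs over the matchings of non-loop arcs of $X^{-1}$.

There are at most $n^l/l!$ such matchings of size $l$, and each has
$\Pb(M\subseteq\sigma)\le k^l/(n)_{2l}\le(e^2k/n^2)^l$.
Given $M\subseteq\sigma$, the fixed points of $\sigma$ form a uniform $f$-subset of the $n-2l$ points not covered by $M$. Since $g\le n-2l$,
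\[
\E\bigl[(1+\xi)^I\bigm|M\subseteq\sigma\bigr]=\sum_j\binom gj\frac{(f)_j}{(n-2l)_j}\xi^j\le(1+q\xi)^g\Bigl(\frac n{n-2l}\Bigr)^g\le(1+q\xi)^ge^{2l}.
\]
Summing over $M$ gives $\E(1+\xi)^{\Fix(\sigma X)}\le(1+q\xi)^g\exp(e^4\eta k/n)$. Now iterate, with $\xi$ replaced by $q\xi,q^2\xi,\dots$. By convexity $(1+q^i\xi)^3-1\le q^i\eta$, and $\sum_iq^ik/n=1$. The resulting bound is $(1+q^m\xi)^n\exp(e^4\eta)$.
\end{proof}

\begin{prop}\label{prop:high}
Suppose that $\gamma_t\le\log^3n$. Suppose also that $t\ge3$, or that $t=2$ and $c_2\le e^{-50}n$. Then every $\lambda\vdash n$ of level $r\ge\log^{50}n$ satisfies $d_\lambda|s_\lambda|^t\le e^{-r/\log n}$.
\end{prop}

\begin{proof}
Put
\[
m=\max(1,\lfloor t/3\rfloor),\qquad\theta=m/t\in[\tfrac15,\tfrac12],\qquad\epsilon=40/\log n,\qquad w=1-\theta(1+\epsilon).
\]
Apply H\"older's inequality to all the $x_i$ except the largest, and use \eqref{eq:Hr}. This gives $Z_1\le1+\xi$ with $\xi=4r^{(1+w)/2}n^{-w}$. Since $\gamma_m\le n^{1-\theta}\log^3n$ and $w\le4/5$,
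\[
\xi\gamma_m\le4n^{\theta\epsilon}r^{(1+w)/2}\log^3n=O(r^{9/10}\log^3n)=o(r/\log n).
\]
Also $D\log n=o(r/\log n)$. We claim that
\begin{equation}\label{eq:amp}
d_\lambda|s_\lambda|^m=|\E\chi_\lambda(X_m)|\le\exp\bigl(wH+(1+o(1))H/\log n\bigr).
\end{equation}

If $t\ge3$, then $w\ge1/2$, so Lemma \ref{lem:count} gives $|\chi_\lambda(X_m)|\le n^{4D}e^{wH}(1+\xi)^{\Fix(X_m)}$. Moreover $\xi\le4r^{(1-w)/2}\le4r^{1/4}$, so $(1+\xi)^3=o(r/\log n)$. Lemma \ref{lem:exp} and \eqref{eq:Hr} now give \eqref{eq:amp}.

If $t=2$, then $m=1$ and $2w=1-\epsilon$. Lemma \ref{lem:count} gives $|\chi_\lambda(X_1)|\le n^{4D}e^{wH+\xi\gamma_1}Z_2^{c_2}$. For $1/(2n)\le y\le1$ we have $y^{-\epsilon}-1\le2e^{40}\epsilon\log(1/y)$. Hence $Z_2\le1+2e^{40}\epsilon H/n$ and $c_2\log Z_2\le H/\log n$. This again gives \eqref{eq:amp}.

Write $d_\lambda|s_\lambda|^t=d_\lambda^{1-1/\theta}(d_\lambda|s_\lambda|^m)^{1/\theta}$, and note that $1-(1-w)/\theta=-\epsilon$ and $1<1/\theta\le5$. By Lemma \ref{lem:dim} and \eqref{eq:amp},
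\[
\log\bigl(d_\lambda|s_\lambda|^t\bigr)\le(-40+32+5+o(1))\frac H{\log n}\le-\frac r{\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
By inclusion-exclusion,
\[
\Pb(X_t\in\cdot\,,\ \tau\le t)=\sum_{S\subseteq[n]}(-1)^{|S|}\Pb(X_t\in\cdot\,,\ S\text{ is untouched at time }t).
\]
Let $Q$ be the sum over $|S|\le J$. By \eqref{eq:mom}, the omitted terms have total mass at most $\sum_{j>J}L^j/j!=n^{-\omega(1)}$. Given that $S$ is untouched, the process is the walk on $\Sn_{[n]\setminus S}$ generated by $\mathcal C$ with $|S|$ fixed points deleted. By the branching rule, $\widehat Q(\lambda):=\int\chi_\lambda\,dQ$ is the right side of \eqref{eq:F} with $\lambda$ in place of $\nu[n]$. This proves (1).

Since $Q$ is invariant under conjugation, $Q=\sum_\lambda\widehat Q(\lambda)\chi_\lambda U_{\Sn_n}$. It is supported on one coset of $\An_n$, so the terms $\lambda$ and $\lambda'$ of level at most $R$ add up to $\widehat Q(\lambda)\chi_\lambda U_t$. Thus these levels contribute $[F_t]_t+(\Pb(\tau\le t)+n^{-\omega(1)})U_t$.

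Let $\lambda$ have level $r>R$. Each $\mu$ in the formula for $\widehat Q(\lambda)$ has level at least $r-J$. Deleting fixed points does not increase $\gamma_t$, so Proposition \ref{prop:high} applies in $\Sn_{n-j}$. Since $\sum_\mu d_{\lambda/\mu}\le n^J$, we obtain $|\widehat Q(\lambda)|\le e^Ln^Je^{-(r-J)/\log n}$. There are at most $2e^{3\sqrt r}$ partitions of level $r$, and $\|\chi_\lambda U_{\Sn_n}\|_1\le1$. So the levels above $R$ contribute $n^{-\omega(1)}$.
\end{proof}

\subsection{Character estimates at low level}

Let $\nu\vdash r$ with $1\le r\le R$. The partitions in \eqref{eq:F} are
\[
\mu=(a,\kappa),\qquad a=n-r-u,\qquad\kappa\subseteq\nu,\qquad l=|\kappa|=r-i,\qquad j=i+u .
\]
The first row of $\nu[n]/\mu$ is disconnected from the other rows, so $d_{\nu[n]/\mu}=\binom jid_{\nu/\kappa}$. Hence
\begin{equation}\label{eq:F2}
F_t(\nu)=\sum_{j=i+u\le\min(J,f)}(-1)^j\binom nj\binom jiq_j^t\sum_{\kappa\vdash r-i}d_{\nu/\kappa}\,d_\mu s_\mu^t .
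\end{equation}
We will use $\sum_{\kappa\vdash l}d_{\nu/\kappa}d_\kappa=d_\nu$ and $\sum_{\nu\vdash r}d_\nu^2=r!$ without comment.

We recall the classical formula for character polynomials; see \cite[Chapter I, \S7]{M}. If $\sigma\in\Sn_{|\mu|}$ has $c_\ell(\sigma)$ cycles of length $\ell$, then
\begin{equation}\label{eq:cp}
\chi_\mu(\sigma)=\sum_{\rho\vdash l}\chi_\kappa(\rho)\,[p_\rho]\ \exp\Bigl(-\sum_{\ell\ge1}\frac{p_\ell}\ell\Bigr)\prod_{\ell\ge1}(1+p_\ell)^{c_\ell(\sigma)},
\end{equation}
where $[p_\rho]$ extracts the coefficient of $p_{\rho_1}p_{\rho_2}\cdots$. It comes from expanding the Jacobi--Trudi determinant along its first row. We need two consequences.

First, suppose that $|\chi_\kappa(\pi)|\le Ky^{\Fix(\pi)}$ for all $\pi\in\Sn_l$. Taking absolute values in \eqref{eq:cp} gives, for every $x>0$,
\begin{equation}\label{eq:maj}
d_\mu|s_\mu|\le Kx^{-l}\exp\Bigl((f+1)yx+\sum_{\ell\ge2}(c_\ell+1)x^\ell\Bigr).
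\end{equation}

Second, define $b_\rho^0$ and $b_\rho$ by
\[
\sum_\rho b^0_\rho p_\rho=\exp\Bigl(-\sum_{\ell\geq1}\frac{p_\ell}\ell\Bigr),\qquad\sum_\rho b_\rho p_\rho=\exp\Bigl(-\sum_{\ell\geq1}\frac{p_\ell}\ell\Bigr)\prod_{\ell\ge2}(1+p_\ell)^{c_\ell}.
\]
Then $\sum_{\rho\vdash m}|b^0_\rho|=1$ for each $m$. Let $\Sigma_\rho(\kappa)=(l)_{|\rho|}\chi_\kappa(\rho\cup1^{l-|\rho|})/d_\kappa$, which is zero if $|\rho|>l$. Put
\[
A(\kappa,a)=\sum_\rho\frac{b^0_\rho\,\Sigma_\rho(\kappa)}{(a+1)\cdots(a+|\rho|)},\qquad
B(\kappa,a)=\sum_\rho\frac{b_\rho\,\Sigma_\rho(\kappa)}{(a-k+1)\cdots(a-k+|\rho|)}.
\]
Expanding the power of $1+p_1$ in \eqref{eq:cp} gives
\begin{equation}\label{eq:AB}
d_\mu=\binom{a+l}ld_\kappa A(\kappa,a),\qquad d_\mu s_\mu=\binom{a+l-k}ld_\kappa B(\kappa,a),
\end{equation}
the second for $a\ge k$. Since $|A-1|\le\sum_{m\ge1}(l/a)^m=o(1)$, for $1\le l\le R$ we have
\begin{equation}\label{eq:dmu}
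\tfrac12(n/2l)^ld_\kappa\le d_\mu\le n^ld_\kappa .
\end{equation}

We measure the short cycles of $\mathcal C$ by
\[
\zeta=\max\Bigl(1,\ \max_{\ell\ge2}(nc_\ell/k)^{1/\ell}\Bigr)\le\sqrt n .
\]
A similar quantity controls characters of bounded level in \cite{T26}. We say that $\mathcal C$ has \emph{many fixed points} if $f\ge n^{1/20}\zeta$, and \emph{few fixed points} otherwise. In the second case we do not need any cancellation.

\begin{prop}\label{prop:few}
Suppose that $\mathcal C$ has few fixed points. Let $\bar q=\zeta n^{-9/10}$ and $\bar\gamma_t=n\bar q^t$. If $\bar\gamma_t\le1$, then $|F_t(\nu)|\le e^2d_\nu\bar\gamma_t^{\,r}$.
\end{prop}

\begin{proof}
Use \eqref{eq:maj} with $K=d_\kappa$, $y=1$ and $x^{-1}=2n^{1/20}\zeta$. Since $c_\ell\le\zeta^\ell$, the exponent is at most $2$. With \eqref{eq:dmu}, this gives $|s_\mu|\le\bar q^{\,l}$, and so $d_\mu|s_\mu|^t\le d_\kappa\bar\gamma_t^{\,l}$. Also $q\le\bar q$. By \eqref{eq:F2}, $|F_t(\nu)|\le d_\nu\sum_{i,u}\bar\gamma_t^{\,r+u}/(i!\,u!)$.
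\end{proof}

Now suppose that $\mathcal C$ has many fixed points. Then $a\ge k$, and \eqref{eq:AB} gives
\begin{equation}\label{eq:qs}
q_js_\mu=q_{r+u}\,B(\kappa,a)/A(\kappa,a).
\end{equation}
Put $\Phi_t=A\cdot(B/A)^t$. For $r\le N\le R+J$, define the finite difference
\[
\Theta_t(\nu,N)=\frac1{d_\nu}\sum_{u=0}^{N-r}\sum_{i=0}^r(-1)^{i+u}\binom{N-r}u\binom ri\sum_{\kappa\vdash r-i}d_{\nu/\kappa}d_\kappa\,\Phi_t(\kappa,n-r-u).
\]
The next lemma captures the cancellation in \eqref{eq:F}.

\begin{lemma}\label{lem:diff}
Suppose that $\mathcal C$ has many fixed points and $1\le t\le t_1$. Let $z=f/(2N\zeta\log^2n)$. For all $\kappa\subseteq\nu$ and $n-N\le a\le n-r$, we have $|B/A-1|\le k/n$ and $|\Phi_t|\le2$. Moreover,
\[
|\Theta_t(\nu,N)|\le2z^{-N},\qquad|\Theta_t(\nu,N)-\Theta_{t-1}(\nu,N)|\le\frac kn\,z^{-N}.
\]
\end{lemma}

\begin{proof}
Consider the pairs $(S,\pi)$, where $S\subseteq[N]$ and $\pi$ is a permutation of $S\cap[r]$. They form a monoid under $(S,\pi)(S',\pi')=(S\cup S',\pi\pi')$. Give its real algebra the weighted $\ell^1$ norm in which $(S,\pi)$ has weight $z^{|S|}$. Since $z\ge1$, this norm is submultiplicative. For $V\subseteq[N]$, the map $\phi_V(S,\pi)=\pi\,\mathbf 1\{S\subseteq V\}$ is a homomorphism to the group algebra of $\Sn_{V\cap[r]}$. By inclusion-exclusion, $\sum_V(-1)^{N-|V|}\phi_V$ retains exactly the terms with $S=[N]$. Hence every element $\mathbf x$ of the algebra satisfies
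\begin{equation}\label{eq:full}
\Bigl|\sum_V(-1)^{|V|}\chi_\nu(\phi_V\mathbf x)\Bigr|\le d_\nu z^{-N}\|\mathbf x\|.
\end{equation}

Let $\mathbf u=\sum_{r<v\le N}(\{v\},\mathrm{id})$ and $\mathbf a=n-r-\mathbf u$. For $|\rho|\le r$, let $\boldsymbol\Sigma_\rho$ be the sum, over all sequences of $|\rho|$ distinct points of $[r]$, of the pair $(S,\pi)$ obtained by cutting the sequence into cycles of lengths $\rho_1,\rho_2,\dots$. Suppose that $|V\cap[r]|=l$ and $|V\setminus[r]|=u$. Then $\phi_V\mathbf a=n-r-u$, and $\phi_V\boldsymbol\Sigma_\rho$ is central and acts on $\kappa\vdash l$ by the scalar $\Sigma_\rho(\kappa)$. Define $\mathbf A$ and $\mathbf B$ by the formulas for $A$ and $B$, with $\mathbf a$ and $\boldsymbol\Sigma_\rho$ in place of $a$ and $\Sigma_\rho(\kappa)$. We now check that the inverses exist and estimate these elements.

For $1\le m\le r$ we have $\|r-m+\mathbf u\|\le Nz\le f/2$. By the Neumann series,
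\[
\|(\mathbf a+m)^{-1}\|\le\frac2n,\qquad\|(\mathbf a-k+m)^{-1}\|\le\frac2f .
\]
The difference of these two inverses is $k$ times their product, so it has norm at most $(2k/n)(2/f)$. Also $\|\boldsymbol\Sigma_\rho\|\le(Nz)^{|\rho|}$. Put $y=2Nz/f=1/(\zeta\log^2n)$. Then $\|\mathbf A-1\|\le y/(1-y)$, and
\[
\|\mathbf B-\mathbf A\|\le\frac{\prod_{\ell\ge2}(1+y^\ell)^{c_\ell}-1}{1-y}+\frac{2k}n\sum_{m\ge1}my^m=O\Bigl(\frac k{n\log^2n}\Bigr),
\]
because $c_\ell y^\ell\le(k/n)(\log n)^{-2\ell}$. Thus $\|\mathbf A^{-1}\mathbf B-1\|=O(k/(n\log^2n))$. Since $tk/n\le6\log n$, the element $\boldsymbol\Phi_t=\mathbf A(\mathbf A^{-1}\mathbf B)^t$ satisfies
\[
\|\boldsymbol\Phi_t\|\le2,\qquad\|\boldsymbol\Phi_t-\boldsymbol\Phi_{t-1}\|\le k/n .
\]
The numbers $B/A-1$ and $\Phi_t$ are the scalars by which $\phi_V(\mathbf A^{-1}\mathbf B-1)$ and $\phi_V\boldsymbol\Phi_t$ act on $\kappa$. They are therefore bounded by the norms of these elements. By the branching rule, the left side of \eqref{eq:full} for $\mathbf x=\boldsymbol\Phi_t$ equals $d_\nu|\Theta_t(\nu,N)|$. The same argument applies to $\boldsymbol\Phi_t-\boldsymbol\Phi_{t-1}$.
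\end{proof}

Write $v_t(N)=\Pb(N_t=N)$.

\begin{prop}\label{prop:many}
Suppose that $\mathcal C$ has many fixed points, $t\le t_1$ and $\gamma_t\le L$. Up to an error $n^{-\omega(1)}$ in $\|\cdot\|_2$,
\[
F_t(\nu)=d_\nu\sum_{r\le N\le J}\binom Nrv_t(N)\,\Theta_t(\nu,N).
\]
\end{prop}

\begin{proof}
Insert \eqref{eq:AB} and \eqref{eq:qs} into \eqref{eq:F2}. We have $\binom nj\binom ji\binom{a+l}l=\binom n{r+u}\binom{r+u}r\binom ri$. By \eqref{eq:mom}, we also have $\binom n{r+u}\binom{r+u}rq_{r+u}^t=\E\binom{N_t}r\binom{N_t-r}u$. Therefore
\[
F_t(\nu)=\E\Bigl[\binom{N_t}r\sum_{i+u\le J}(-1)^{i+u}\binom{N_t-r}u\binom ri\sum_{\kappa\vdash r-i}d_{\nu/\kappa}d_\kappa\Phi_t(\kappa,n-r-u)\Bigr].
\]
If $r\le N_t\le J$, the condition $i+u\le J$ is automatic, and the double sum is $d_\nu\Theta_t(\nu,N_t)$. If $N_t>J$, the double sum is at most $2^{N_t+1}d_\nu$ in absolute value, by Lemma \ref{lem:diff}. Since $v_t(N)\le L^N/N!$, the error has norm at most
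\[
\sum_{N>J}\frac{L^N}{N!}\,2^{N+1}\sum_r\binom Nr\sqrt{r!}\le2\sum_{N>J}\Bigl(\frac{4eL}{\sqrt N}\Bigr)^N=n^{-\omega(1)}.\qedhere
\]
\end{proof}

\section{From fixed times to the hitting time}\label{sec:hit}

\subsection{The untouched cards}

We need three elementary lemmas. The representation of $N_t$ used in the first is due to Vatutin--Mikhailov \cite{VM}.

\begin{lemma}\label{lem:pois}
We always have $\Pb(\tau\le t)\le e^{-\gamma_t}$. Suppose that $f\ge n^{1/20}$, $t\le t_1$ and $\gamma_t\le L$. Then $v_t(N)\sim e^{-\gamma_t}\gamma_t^N/N!$ for each fixed $N$, and $v_t(N)\le(2L)^{N-1}v_t(1)$ for all $N\ge1$.
\end{lemma}

\begin{proof}
The operator $g\mapsto y^kg^{(k)}(y)/(n)_k$ multiplies the coefficient of $y^{n-j}$ by $q_j$. By Rolle's theorem, it preserves the property of having all roots in $[-1,0]$. Apply it $t$ times to $(y+1)^n$ and use \eqref{eq:mom}. This gives $\E(1+x)^{N_t}=\prod_i(1+\beta_ix)$ with $\beta_i\in[0,1]$. So $N_t$ is a sum of independent Bernoulli variables with $\sum_i\beta_i=\gamma_t$, and the first claim follows.

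Under the further assumptions,
\[
\sum_i\beta_i^2=\gamma_t^2-n(n-1)q_2^t\le\gamma_t^2\Bigl(\frac1n+\frac{tk}{f(n-1)}\Bigr)=o\bigl(\min(1,\gamma_t^2)\bigr).
\]
Hence $v_t(0)\sim e^{-\gamma_t}$. The ratio $v_t(N)/v_t(0)$ is the elementary symmetric polynomial $e_N$ in the numbers $\beta_i/(1-\beta_i)$. For fixed $N$ it is asymptotic to $\gamma_t^N/N!$, and in general $e_N\le e_1^N$.
\end{proof}

\begin{lemma}\label{lem:parity}
We have $|\E(-1)^\tau|\le2^{2-n/(2k)}$.
\end{lemma}

\begin{proof}
Reveal the $k$ cards touched by each step one at a time, in random order. Consider the moment when the number of untouched cards drops to $j$, and let $T$ be the number of further steps begun before all cards are touched. Let $\varphi_j$ be the maximum of $|\E[(-1)^T\mid\text{past}]|$ at this moment. Then $\varphi_j\le\varphi_{j-1}$ and $\varphi_0=1$.

With probability at most $jk/n$, the rest of the current step contains one of the $j$ cards. Otherwise, the next new card appears after a geometric number $G$ of steps, with success probability $1-q_j\le jk/n$. This number is independent of the place of that card within its step and of all that follows. Since $|\E(-1)^G|=(1-q_j)/(1+q_j)\le jk/n$, we obtain $\varphi_j\le(2jk/n)\varphi_{j-1}$. With $M=\lfloor n/(2k)\rfloor$, this gives $|\E(-1)^\tau|\le\varphi_M\le M!/M^M\le2^{1-M}$.
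\end{proof}

\begin{lemma}\label{lem:Lambda}
\begin{enumerate}
\item If $f\le n^{3/5}$, then $\Lambda\sim2fe^{-f^2/n}+3f^2/n$. If $f=o(n^{1/3})$, then $\Lambda=2f+o(1)$.
\item If $f\ge\log n$, then $c\log n\le\Lambda\le2(n/f)\log n$, for an absolute constant $c>0$.
\item If $k=o(n)$, then $\Lambda\sim\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the terms $t=2$ and $t=3$ dominate the sum defining $\Lambda$. For the other parts, let $g(x)=e^{-x}\log(n/x)$, which decreases on $(0,n]$. Then
\[
\Lambda=\frac{1-q}{\log(1/q)}\sum_{t\ge2}(\gamma_{t-1}-\gamma_t)\,g(\gamma_t).
\]
The sum lies between $\int_0^fg(x)\,dx\sim\log n$ and $\int_0^fg(qx)\,dx\le(1+\log n)/q$. This gives (3), the upper bound in (2), and the lower bound when $q\ge1/100$.

If $q<1/100$, put $M=\frac12\log(1/q)$, and let $t$ be the first time with $\gamma_t\le M$. Then $t\ge2$ and $t\ge\log(n/M)/(2M)$. If $\gamma_t\le1$, then $\gamma_{t-1}e^{-\gamma_t}\ge M/e$. Otherwise $\gamma_{t-1}e^{-\gamma_t}\ge e^{-M}/q\ge M$. In both cases this one term contributes at least $c\log n$ to $\Lambda$.
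\end{proof}

\subsection{Summation over time}

Fix $t_*\in\{2,3\}$, where $t_*=2$ is allowed only if $c_2\le e^{-51}n$. Let $t_0$ be the first time $t\ge t_*$ with $\gamma_t\le L$. Define
\[
G_{t_0}=F_{t_0},\qquad G_t(\nu)=F_t(\nu)-s_{\nu[n]}F_{t-1}(\nu)\quad(t>t_0).
\]
In the rest of this section, $\sum_t$ runs over $t_0\le t\le t_1$.

\begin{prop}\label{prop:sum}
The law of $X_\tau$ equals
\[
\Pi+\mathbf 1\{t_*=3\}(\Delta_2-P*\Delta_2)+\sum_t[G_t]_t+O(n^{-4}).
\]
\end{prop}

\begin{proof}
The step $\sigma_t$ is independent of the past, so
\[
\Pb(X_\tau\in\cdot\,,\ \tau=t)-\Pb(\tau=t)U_t=\Delta_t-P*\Delta_{t-1}.
\]
Sum this over $t\geq1$. The times $t>t_1$ contribute at most $2\Pb(\tau>t_1)\le2n^{-4}$. We have $\Delta_0=\Delta_1=0$, because $f\ge1$. For $t_*\le t<t_0$, Lemma \ref{lem:pois} gives $\|\Delta_t\|_1\le2e^{-L}$. For $t_0\le t\le t_1$, use Theorem \ref{thm:fixed} and the identity $P*(\chi_\lambda U_{t-1})=s_\lambda\chi_\lambda U_t$. The errors $n^{-\omega(1)}$ occur at most $O(n\log n)$ times.
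\end{proof}

Suppose now that $\mathcal C$ has many fixed points. Read $v_{t_0-1}$ as $0$, and put
\[
h_t(N)=v_t(N)-q_Nv_{t-1}(N),\qquad W_N=\frac kn\sum_tv_t(N).
\]
Thus $h_t(N)$ is the probability that $t$ is the first time from $t_0$ onward with $N_t=N$. For $N\ge1$ we have $k/n\le1-q_N\le Nk/n$, and therefore
\begin{equation}\label{eq:W}
W_N\le\sum_th_t(N)\le\min(1,NW_N+n^{-4}).
\end{equation}
By Proposition \ref{prop:many}, $G_t=\sum_{N=1}^JG_{t,N}$ up to an error $n^{-\omega(1)}$ in $\|\cdot\|_2$. Here, writing $\Theta_t$ for $\Theta_t(\nu,N)$,
\begin{equation}\label{eq:G}
G_{t,N}(\nu)=d_\nu\binom Nr\Bigl(h_t(N)\Theta_t+v_{t-1}(N)\bigl(q_N\Theta_t-s_{\nu[n]}\Theta_{t-1}\bigr)\Bigr)
\end{equation}
for $r=|\nu|\le N$, and $G_{t,N}(\nu)=0$ for $r>N$.

\begin{lemma}\label{lem:GN}
Let $\delta=(\zeta/f)\log^{10}n$. For $1\le N\le J$, we have $\sum_t\|G_{t,N}\|_2\le(W_N+n^{-4})\,\delta^N$.
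\end{lemma}

\begin{proof}
By \eqref{eq:qs} and Lemma \ref{lem:diff}, $|s_{\nu[n]}-q_r|\le k/n$. Hence $|s_{\nu[n]}-q_N|\le(N+1)k/n$. By Lemma \ref{lem:diff} again, the large bracket in \eqref{eq:G} is at most
\[
z^{-N}\Bigl(2h_t(N)+(2N+3)\frac knv_{t-1}(N)\Bigr)
\]
in absolute value. By \eqref{eq:W}, these bounds sum to at most $7^Nz^{-N}(W_N+n^{-4})$. Finally, $\sum_r\binom Nr\sqrt{r!}\le(2\sqrt N)^N$ and $14\sqrt N/z\le\delta$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

Let $C_2(\sigma)$ be the number of $2$-cycles of $\sigma$. By \eqref{eq:cp},
\begin{equation}\label{eq:small}
\chi_{(n-1,1)}=\Fix-1,\qquad\chi_{(n-2,2)}=\binom{\Fix}2-\Fix+C_2,\qquad\chi_{(n-2,1,1)}=\binom{\Fix-1}2-C_2 .
\end{equation}
On either coset of $\An_n$, the pair $(\Fix,C_2)$ converges in law and in all moments to $(Y_1,Y_2)$. Indeed, for large $n$ each joint factorial moment is the same as on $\Sn_n$. In particular,
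\begin{equation}\label{eq:e}
\tfrac12\|(\Fix-1)U_t\|_1\to\tfrac12\E|Y_1-1|=1/e .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:sum} with $t_*=2$. For $k$-cycles we have $\zeta=(n/k)^{1/k}$. Write $s=s_{(n-1,1)}=(f-1)/(n-1)$.

\medskip\noindent\textbf{Few fixed points.}
In this case $k>n/2$, $\zeta\le2$, $f\le2n^{1/20}$ and $t_0=2$. In Proposition \ref{prop:few} we have $\bar\gamma_2\le4n^{-4/5}$ and $\bar\gamma_3\le8n^{-17/10}$. So all the coefficients $F_t(\nu)$ other than $F_2((1))$ together contribute $O(R\bar\gamma_2^2+\sqrt R\,\bar\gamma_3)=o(1/n)$.

Condition on two supports whose union is $[n]$. They share $n-2f$ cards. A fixed point of $\sigma_2\sigma_1$ corresponds to an ordered pair of distinct shared cards $x,y$ with $\sigma_1(x)=y$ and $\sigma_2(y)=x$. Since $\Pb(\tau=2)\ge1-\gamma_2\to1$, Theorem \ref{thm:fixed}(1) gives
\[
F_2((1))=\Pb(\tau=2)\Bigl(\frac{(n-2f)(n-2f-1)}{(n-f-1)^2}-1\Bigr)+n^{-\omega(1)}\sim-\frac{2f-1}n .
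\]
This coefficient enters $G_2$ with weight $1$ and $G_3$ with weight $-s=o(1)$. By \eqref{eq:e}, the distance is asymptotic to $(2f-1)/(en)$. Lemma \ref{lem:Lambda}(1) finishes this case.

\medskip\noindent\textbf{Many fixed points, $k\ge3$.}
We first compute the terms with $N=1$, for which $\nu=(1)$. We have $A((1),n-1)=1-1/n$ and $B((1),n-1)=1-1/f$. Their ratio is $B/A=s/q=1-k/(f(n-1))$. Since $t_1k/(fn)=o(1)$,
\[
\Theta_t=\Theta_t((1),1)=\Bigl(1-\frac1n\Bigr)\Bigl(\frac sq\Bigr)^t-1\sim-\frac1n\Bigl(1+\frac{tk}f\Bigr).
\]
Also $q\Theta_t-s\Theta_{t-1}=s-q<0$. By \eqref{eq:G}, every $G_{t,1}((1))$ is nonpositive, so no cancellation occurs within a coset. Since $G_{t,1}((1))=v_t(1)\Theta_t-sv_{t-1}(1)\Theta_{t-1}$ and $1-s=k/(n-1)$,
\[
\sum_t|G_{t,1}((1))|=(1+o(1))\frac{W_1+\Lambda'}n+O(n^{-4}),\qquad\Lambda'=\frac{k^2}{fn}\sum_tt\,v_t(1).
\]
The terms of $\Lambda$ with $t<t_0$ or $t>t_1$ sum to $o(1)$. Moreover, $\Lambda\to\infty$ by Lemma \ref{lem:Lambda}(2). As $\gamma_t/f=\gamma_{t-1}/n$, Lemma \ref{lem:pois} gives $\Lambda'\sim\Lambda$. We have $W_1\le1$ by \eqref{eq:W}. So \eqref{eq:e} yields
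\[
\frac12\Bigl\|\sum_t[G_{t,1}]_t\Bigr\|_1\sim\frac{\Lambda-1}{en}.
\]

It remains to bound the terms with $N\ge2$. We have $1-t_0k/n\le q^{t_0}\le1/2$, and therefore $\Lambda'\ge(t_0k/f)W_1\ge nW_1/(2f)$. Lemma \ref{lem:pois} gives $W_N\le(2L)^{N-1}W_1$. By \eqref{eq:CS} and Lemma \ref{lem:GN}, these terms contribute
\[
O(L\delta^2W_1+n^{-4})=O\Bigl(\frac{\zeta^2\log^{22}n}f\cdot\frac\Lambda n+n^{-4}\Bigr).
\]
If $k\le n/2$, then $\zeta\le n^{1/3}$ and $f\ge n/2$. If $k>n/2$, then $\zeta\le2$ and $f\ge n^{1/20}$. In both cases the contribution is $o(\Lambda/n)$.

\medskip\noindent\textbf{Transpositions.}
Here $\mathcal C$ has many fixed points and $\delta=n^{-1/2+o(1)}$. By Lemma \ref{lem:GN}, the terms with $N\ge3$ contribute $o(1/n)$. For $|\kappa|\le2$ and $a\in\{n-1,n-2\}$, the definitions give
\[
A=1-\frac{|\kappa|}n+O(n^{-2}),\qquad\frac BA=1+\frac{\Sigma_{(2)}(\kappa)-2|\kappa|}{n^2}+O(n^{-3}).
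\]
Here $\Sigma_{(2)}$ equals $2$ at $(2)$, equals $-2$ at $(1,1)$, and vanishes when $|\kappa|\le1$. For $t\le t_1$ it follows that
\[
\Phi_t=1-\frac{|\kappa|}n+\frac{t(\Sigma_{(2)}(\kappa)-2|\kappa|)}{n^2}+O\Bigl(\frac{\log^2n}{n^2}\Bigr),\qquad\Phi_t-\Phi_{t-1}=O(n^{-2}).
\]
Hence $\Theta_t((1),2)=O(n^{-2}\log^2n)$. For $1\le|\nu|\le2$ we get $\Theta_t(\nu,|\nu|)=\pm2t/n^2+O(1/n)$, with sign $+$ for $\nu=(2)$ and sign $-$ for $\nu=(1)$ and $\nu=(1,1)$.

For $N=|\nu|$, \eqref{eq:qs} gives $s_{\nu[n]}-q_N=O(n^{-2})$. So in all four cases $q_N\Theta_t-s_{\nu[n]}\Theta_{t-1}=O(n^{-2})$. By \eqref{eq:W}, the second term of \eqref{eq:G} contributes $O(1/n)$ in total. The error terms in $\Theta_t$ also contribute $O(1/n)$.

Let $N\in\{1,2\}$. The state $N$ is entered from $N+1$ or from $N+2$. By Lemma \ref{lem:pois},
\[
h_t(N)\sim\frac2n\cdot\frac{\gamma_t^{N+1}e^{-\gamma_t}}{N!}\quad(t>t_0),\qquad h_{t_0}(N)=n^{-\omega(1)}.
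\]
We have $2\gamma_t/n\sim\frac12(\gamma_t-\gamma_{t+2})$ and $2t/n\sim\log(n/\gamma_t)$. So the sum of $h_t(N)\cdot2t/n$ over either parity of $t$ is a Riemann sum, asymptotic to
\[
\frac12\int_0^\infty\frac{x^Ne^{-x}}{N!}\log\frac nx\,dx\sim\frac{\log n}2 .
\]
By \eqref{eq:small}, we have $-\chi_{(n-1,1)}+\chi_{(n-2,2)}-\chi_{(n-2,1,1)}=2C_2-\Fix$. Thus the law of $X_\tau$ equals
\[
\Pi+\frac{\log n}n\,(2C_2-\Fix)\,U_{\Sn_n}+o\Bigl(\frac{\log n}n\Bigr),
\]
which gives the constant $c_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Parts (2) and (3) follow from Theorem \ref{thm:main} and Lemma \ref{lem:Lambda}. For (1), that lemma shows that $\Lambda=o(\sqrt n)$ when $f>n^{3/5}$. For $f\le n^{3/5}$, it shows that $\Lambda=(2+o(1))fe^{-f^2/n}+o(\sqrt n)$. The maximum of $2fe^{-f^2/n}$ is $\sqrt{2n/e}$, attained at $f=\sqrt{n/2}$. Part (4) follows from Lemma \ref{lem:parity}, because $\dtv(\Pi,U_{\Sn_n})=\frac12|\E(-1)^\tau|$ for even $k$. When $k\le n/(4\log n)$, the bound is $o(1/n)$.
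\end{proof}

\section{Hitting time mixing for general classes}\label{sec:classes}

For a general class, the only possible obstruction comes from the event $\tau=2$. It is described by the following proposition.

\begin{prop}\label{prop:two}
Suppose that $f^2/n\to\gamma<\infty$ and $2c_2/n\to\alpha$. If $\alpha=0$, then $\|\Delta_2\|_1\to0$. If $\alpha>0$, then $\liminf\|\Delta_2-P*\Delta_2\|_1>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:classes}, assuming Proposition \ref{prop:two}]
Take $t_*=3$. If $\mathcal C$ has many fixed points, then Lemma \ref{lem:GN} and \eqref{eq:W} give $\sum_t\|G_t\|_2=O(n^{-1/20}\log^{10}n)$. If it has few, then $\bar q\le n^{-2/5}$ and $\bar\gamma_3\le n^{-1/5}$, so Proposition \ref{prop:few} gives $\sum_t\|G_t\|_2=O(\sqrt R\,n^{-1/5})$. By Proposition \ref{prop:sum} and \eqref{eq:CS},
\[
\dtv(X_\tau,\Pi)=\tfrac12\|\Delta_2-P*\Delta_2\|_1+o(n^{-1/30}).
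\]
Lemma \ref{lem:pois} gives $\|\Delta_2\|_1\le2e^{-f^2/n}$, which proves the quantitative bound. For the equivalence, pass to a subsequence on which $f^2/n\to\gamma\in[0,\infty]$ and $2c_2/n\to\alpha$. If $\gamma=\infty$, both sides of the equivalence hold. If $\gamma<\infty$, apply Proposition \ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
We take limits in \eqref{eq:F2} with $t=2$. The coefficient $\binom nj\binom jiq_j^2$ tends to $\gamma^j/(i!\,u!)$, and it is at most $(\gamma+1)^j/(i!\,u!)$. For fixed $\kappa\vdash l$ we have $d_\mu\sim n^ld_\kappa/l!$.

\medskip\noindent\textbf{The case $\alpha=0$.}
For fixed $\kappa$ and $j$, every term of \eqref{eq:cp} with $\rho\ne1^l$ is $o(n^{l/2})$. Hence $d_\mu s_\mu=d_\kappa f^l/l!+o(n^{l/2})$, and $d_\mu s_\mu^2\to d_\kappa\gamma^l/l!$. The sum of the termwise limits in \eqref{eq:F2} is
\begin{equation}\label{eq:zero}
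d_\nu e^{-\gamma}\gamma^r\sum_{i=0}^r\frac{(-1)^i}{i!\,(r-i)!}=0 .
\end{equation}

We need a dominating bound. Let $1\le l\le R$, and apply Lemma \ref{lem:count} to $\kappa$ in $\Sn_l$ with $w=1/2$. There $D\le\sqrt l$ and $Z_1\le\sqrt{2D}\le2l^{1/4}$. Lemma \ref{lem:dim} gives $H(\kappa)\le\log d_\kappa+O(l)$. So for an absolute constant $K_0$,
\[
|\chi_\kappa(\pi)|\le K_0^l\sqrt{d_\kappa}\,(2l^{1/4})^{\Fix(\pi)}\qquad(\pi\in\Sn_l).
\]
Use \eqref{eq:maj} with $x=10K_0\sqrt{l/n}$. Since $f=O(\sqrt n)$, $c_2=o(n)$ and $nx^3=o(l)$, the exponent is $O(l^{3/4})+o(l)$. Together with \eqref{eq:dmu}, this gives
\[
d_\mu s_\mu^2\le2\cdot50^{-l}\exp\bigl(O(l^{3/4})+o(l)\bigr)=O(e^{-l}),
\]
with constants depending on $\gamma$. The final bound also holds for $l=0$.

A diagram with at most $r$ boxes has at most $\sqrt{2r}$ corners, so $\sum_{\kappa\vdash r-i}d_{\nu/\kappa}\le(2r)^{i/2}$. The terms of \eqref{eq:F2} are therefore dominated by a series, independent of $n$, whose sum is $e^{-r+O(\sqrt r)}$. This is summable over all partitions $\nu$. By dominated convergence and \eqref{eq:zero}, $\sum_\nu|F_2(\nu)|\to0$. Theorem \ref{thm:fixed}(2) gives $\|\Delta_2\|_1\to0$.

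\medskip\noindent\textbf{The case $\alpha>0$.}
Take $\nu=(2)$ or $\nu=(1,1)$. By \eqref{eq:small}, $d_\mu s_\mu^2$ is bounded for $l\le2$. Its limit is the same as before when $l\le1$. When $\kappa=\nu$, the limit is $(\gamma\pm\alpha)^2/2$ in place of $\gamma^2/2$, with opposite signs for the two choices of $\nu$. Comparison with \eqref{eq:zero} gives
\[
F_2((2))+F_2((1,1))\to e^{-\gamma}\alpha^2 .
\]
Let $\psi=\chi_{(n-2,2)}+\chi_{(n-2,1,1)}=\Fix^2-3\Fix+1$. It has mean zero on both cosets of $\An_n$, and both ratios $s_{\nu[n]}$ tend to zero. By Theorem \ref{thm:fixed}(1),
\[
\int\psi\,d(\Delta_2-P*\Delta_2)\to e^{-\gamma}\alpha^2>0 .
\]
On the other hand,
\[
\int\psi^2\,d|\Delta_2-P*\Delta_2|\le\E\psi(X_2)^2+\E\psi(X_3)^2+\int\psi^2\,d(U_2+U_3)=O(1),
\]
by Lemma \ref{lem:exp} with $\xi=1$. The Cauchy--Schwarz inequality now bounds $\|\Delta_2-P*\Delta_2\|_1$ away from zero.
\end{proof}

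\begin{thebibliography}{99}

\bibitem{BS} N. Berestycki and B. \c{S}eng\"ul, \emph{Cutoff for conjugacy-invariant random walks on the permutation group}, Probab. Theory Related Fields 173 (2019).

\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete 57 (1981), 159--179.

\bibitem{H} B. Hough, \emph{The random $k$ cycle walk on the symmetric group}, Probab. Theory Related Fields 165 (2016), 447--482.

\bibitem{IK} V. Ivanov and S. Kerov, \emph{The algebra of conjugacy classes in symmetric groups and partial permutations}, J. Math. Sci. 107 (2001).

\bibitem{JN} Vanshika Jain and E. Nestoridi, \emph{Hitting-time mixing for the star transposition shuffle}, arXiv:2608.13727.

\bibitem{JS} Vishesh Jain and M. Sawhney, \emph{Hitting time mixing for the random transposition walk}, arXiv:2410.23944.

\bibitem{LS} M. Larsen and A. Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. 174 (2008).

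\bibitem{LP} N. Lulov and I. Pak, \emph{Rapidly mixing random walks and bounds on characters of the symmetric group}, J. Algebraic Combin. 16 (2002).

\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{OTT} S. Olesker-Taylor, L. Teyssier and P. Th\'evenin, \emph{Sharp character bounds and cutoff for symmetric groups}, arXiv:2503.12735.

\bibitem{SSZZ} C. Shang, J. Shen, J. Zeng and X. Zhang, \emph{Hitting time mixing for random $k$-cycles}, arXiv:2607.19658.

\bibitem{T20} L. Teyssier, \emph{Limit profile for random transpositions}, Ann. Probab. 48 (2020).

\bibitem{T26} L. Teyssier, \emph{Cutoff profiles for conjugacy invariant random walks on symmetric groups}, arXiv:2605.28770.

\bibitem{TT} L. Teyssier and P. Th\'evenin, \emph{Characters of symmetric groups: sharp bounds on virtual degrees and the Witten zeta function}, arXiv:2411.04347.

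\bibitem{VM} V. A. Vatutin and V. G. Mikhailov, \emph{Limit theorems for the number of empty cells in the equiprobable scheme of group disposal of particles}, Teor. Veroyatnost. i Primenen. 27 (1982), 684--692.

\end{thebibliography}

\end{document}
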